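# Contact blow-ups of irregular K-contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozawa proved that every closed five-dimensional K-contact manifold of rank 2 is obtained from a lens space bundle over a surface by contact blow-ups and blow-downs. We extend this to every dimension and every rank at least 2, with sphere bundles in place of lens space bundles. In Nozawa's setting we prove that blow-downs are unnecessary: every such manifold is an iterated blow-up of $S^5$ or of $\Sigma_g\times S^3$. We also give complete invariants for equivalence under these operations in that setting. In dimension seven, blow-downs cannot be avoided.

## 1. Results

Manifolds are connected. A closed contact manifold $(M^{2n+1},\alpha)$ is *K-contact* if its Reeb field $R$ preserves a Riemannian metric. The closure of the Reeb flow is then a torus $T$, whose dimension is the *rank*. For a vector field $X$ preserving $\alpha$, write $h_X=\alpha(X)$.

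**Blow-ups.** Let $Z\subsetneq M$ be a closed $T$-invariant contact submanifold, possibly a circle, with a closed equivariant tubular neighbourhood $U$. Suppose $X$ generates a circle action near $U$ that preserves $\alpha$ and $Z$. Suppose also that $U=\{h_X\le0\}$ and that the action is free on $\partial U=\{h_X=0\}$. Remove the interior of $U$ and collapse the circle orbits in $\partial U$. This contact cut [L1] is a smooth K-contact manifold with the same $T$ and $R$, called a *blow-up along $Z$*.

The inverse operation is a *blow-down*. Manifolds joined by finitely many such operations are *equivalent*. In dimension five, for $Z$ a closed Reeb orbit or a lens space, these are the operations of [N, §5].

**Ellipsoid bundles.** Let $V\to B$ be a Hermitian vector bundle with a unitary connection. Let $\lambda=\frac1{2\pi}\operatorname{Im}\langle w,\nabla w\rangle$ be the canonical one-form on $V$, so that scalar rotation of period one has Hamiltonian $|w|^2$. Let $A$ be a parallel positive definite endomorphism. If $\lambda$ is contact on
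$$E(V,A)=\{w:\langle Aw,w\rangle=1\},$$
we call $E(V,A)$ an *ellipsoid bundle*. Its Reeb flow is $e^{2\pi itA}$. Compare [Y, L3].

**Previous results.** The best result known to me is the following.

**Theorem (Nozawa [N, Theorem 1.3]).** *A closed K-contact 5-manifold of rank 2 is obtained from a lens space bundle over a closed surface by finitely many blow-ups followed by zero, one or two blow-downs. There is one blow-down for each extremal component of the moment map that is a circle.*

The symplectic analogues are Karshon's theorem on Hamiltonian circle actions on four-manifolds [K] and its extension to four-orbifolds with isolated cyclic singularities [GMS]. I know of no earlier result of this kind for K-contact manifolds of dimension above five.

**New results.**

**Theorem A.** *Every closed K-contact manifold of dimension $2n+1$ and rank $r\ge2$ is equivalent to an ellipsoid bundle over a closed symplectic manifold $B$. If $r=2$, the fibre can be taken to be $S^3$. If $r=n+1$, then $B$ is a point.*

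Define the *frequency module* $\Pi(M)=\{d\chi(R):\chi\in\operatorname{Hom}(T,\mathbb R/\mathbb Z)\}\subset\mathbb R$.

**Theorem B.** *Let $M$ be a closed K-contact 5-manifold of rank 2. Then $b_1(M)=2g$ is even, and the following hold.*

1. *If $g=0$, then $M$ is obtained from an ellipsoid $\{r_1|w_1|^2+r_2|w_2|^2+r_2|w_3|^2=1\}$ by blow-ups only, along closed Reeb orbits and lens spaces.*
2. *If $g>0$, then $M$ is obtained by blow-ups only from an ellipsoid bundle diffeomorphic to $\Sigma_g\times S^3$. The first two centres are the extremal components of the moment map. The others are closed Reeb orbits and lens spaces.*
3. *Two such manifolds are equivalent if and only if they have the same $b_1$ and the same $\Pi$. Any finitely many equivalent ones are obtained from a single model as in 1 or 2 by blow-ups only.*

**Proposition C.** *There is a closed K-contact 7-manifold of rank 4 that cannot be obtained from an ellipsoid bundle by blow-ups only.*

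**Method.** We move a cut across the critical levels of a moment map, following the idea of Guillemin and Sternberg [GS]. The difficulty is that such cuts usually give orbifolds, whereas every space in our sequence must be smooth. Section 3 removes this obstruction, and Section 4 crosses critical levels through smooth manifolds. Section 5 adapts the resolution of Niederkrüger and Pasquotto [NP]. Section 6 uses Nozawa's idea of altering one lens space so that its neighbour can be blown down [N, §6.3].

## 2. Tools

The lattice of a torus $H$ is $\Lambda_H=\ker\exp$. For $X\in\Lambda_H\setminus\{0\}$, let $S^1_X$ be its circle. We use three standard facts. In the last two, $H$ is a torus that preserves the contact form and contains its Reeb flow.

**(T1) Cuts** [L1]. Near the collapsed boundary, called the *divisor*, the cut is $\{(y,z)\in M\times\mathbb C:h_X(y)=|z|^2\}/S^1$ with the form $\alpha+\lambda$. Form-preserving actions commuting with $X$ descend, with the same Hamiltonians. Cuts by commuting circles commute. Cutting is compatible with multiplying $\alpha$ by a positive invariant function.

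**(T2) Equivariant neighbourhood theorem** (cf. [N, §8.1]). Let $Z$ be a closed $H$-invariant contact submanifold. Split its symplectic normal bundle into invariant Hermitian bundles, $\nu=\bigoplus\nu_j$. Choose invariant unitary connections for which the Reeb flow acts by parallel transport. Then a neighbourhood of $Z$ is equivariantly isomorphic to a neighbourhood of the zero section in $(\nu,\alpha|_Z+\lambda)$.

In particular, the rotation $\theta_j$ of $\nu_j$ preserves the form, commutes with $H$, and has Hamiltonian $|v_j|^2$. The same holds over relatively compact parts of a noncompact $Z$.

**(T3) Morse theory.** Components of fixed sets of closed subgroups of $H$ are contact submanifolds. For $Y\in\mathfrak h$ we have $dh_Y=-\iota_Yd\alpha$, so $h_Y$ is critical exactly where $Y$ is parallel to the Reeb field. By (T2), $h_Y$ is Morse–Bott with even indices and coindices. On a closed manifold it therefore has connected levels, one locally minimal component and one locally maximal component.

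A compact sublevel set containing no critical points except the minimum is an equivariant tubular neighbourhood of the minimum. By rescaling the form, this also applies to $h_Y/h_{Y'}$ wherever $h_{Y'}>0$.

**Lemma 1.** *Let $C_1,\dots,C_m$ be closed subgroups of a torus $H$, each of codimension at least 2. Suppose that for every prime $p$ some element of order $p$ lies outside $\bigcup C_i$. Then every nonempty open cone $\Omega\subset\mathfrak h$ contains a primitive $X\in\Lambda_H$ with $S^1_X\cap C_i=\{1\}$ for all $i$.*

*Proof.* It suffices to have $\exp(X/p)\notin\bigcup C_i$ for all primes $p$. Two independent characters trivial on $C_i$ give a map $\pi_i:\Lambda_H\to\mathbb Z^2$ of rank 2. If $\pi_i(X)\not\equiv0\pmod p$, then $\exp(X/p)\notin C_i$.

Choose $Y\in\Omega\cap m!\Lambda_H$ with every $\pi_i(Y)\ne0$. Let $P$ be the finite set of primes dividing some vector $\pi_i(Y)$. After multiplying $Y$ by their product, each of them divides $Y$.

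By the Chinese remainder theorem, the vectors $X_0$ with $\exp(X_0/p)\notin\bigcup C_i$ for all $p\in P$ include a coset of a finite-index sublattice. Choose one for which every $D_i=\det(\pi_i(X_0),\pi_i(Y))$ is nonzero.

Put $X=X_0+tY$ with $t\in\mathbb Z$. The required condition holds for $p\in P$ and for primes dividing no $D_i$. Each of the finitely many remaining primes exceeds $m$, and each $i$ excludes at most one residue of $t$ modulo such a prime. Choose $t$ in allowed residue classes and large enough that $X\in\Omega$. ∎

**Notation for Sections 3–5.** Choose a primitive $\xi\in\Lambda_T$ with $\alpha(\xi)>0$, and a 2-torus $G\subset T$ whose lattice has a basis $\xi,\zeta$. We compute Hamiltonians using $\beta=\alpha/\alpha(\xi)$, whose Reeb field is $\xi$. Every manifold below comes from $M$ by successive $T$-equivariant cuts, so it also carries the form $\alpha=\beta/\beta(R)$.

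Put $f=h_\zeta$. Its regular points are exactly the points with finite $G$-stabilizer. Consider the condition

**(F)** *For every prime $p$, some element of order $p$ in $G$ lies in no finite $G$-stabilizer.*

Call a primitive $a\in\Lambda_G$ *good* if $S^1_a$ meets every finite stabilizer trivially. For $c\in\mathbb Q$, let $a_c$ be the primitive positive multiple of $\zeta-c\xi$. Call $c$ *good* if $a_c$ is good. Under (F), good numbers are dense by Lemma 1. At a good regular value $c$, cutting $\{f\ge c\}$ by $a_c$ gives a smooth manifold $M_{\ge c}$.

## 3. Making smooth cuts possible

**Lemma 2.** *Let $\Phi\in\mathbb Z[u_1,\dots,u_s]$ be divisible by no $u_i$. Prescribe a unit class modulo an integer $D$ for each variable. One can choose positive integer values successively, each in its class and arbitrarily large given the previous ones, with the following property. After each choice, the partially evaluated polynomial is nonzero modulo every prime dividing a chosen value.*

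*Proof.* We also maintain that the partially evaluated polynomial is divisible by no remaining variable, and that all chosen values are coprime to $(\deg\Phi+1)!$.

Require the next value $u$ to lie in its class and to be coprime both to this factorial and to one nonzero coefficient of the current polynomial at $u=0$. This takes care of the primes dividing $u$.

For a prime $p$ dividing an earlier value, at most $\deg\Phi$ residues of $u$ make the polynomial vanish modulo $p$. Since $p>\deg\Phi+1$ and $p\nmid D$, we can prescribe a nonzero residue avoiding them. These conditions have arbitrarily large common solutions. All but finitely many solutions preserve non-divisibility by the remaining variables. ∎

**Proposition 3.** *After finitely many blow-ups, $M$ satisfies (F).*

*Proof.* **Vertices.** A *stratum* is a component of the fixed set of a closed subgroup of $G$. There are finitely many strata. Each contains a one-dimensional $G$-orbit, at a minimum of $f$. Choose a finite set of such orbits meeting every stratum, and call them *vertices*.

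At a vertex, split the normal bundle into $n$ invariant line bundles. By (T2), $G$ and their rotations generate an $(n+1)$-torus acting nearby. Let $\Gamma$ be its lattice. Call the generators $N_1,\dots,N_n\in\Gamma$ of the rotations the *normals*. Up to isomorphism and ordering, the data $(\Gamma;N_i;\xi,\zeta)$ depend only on the isotropy representation of $G$.

The stabilizer of a nearby point in this torus is the subtorus spanned by the normals of its vanishing coordinates. The *order* of the vertex, $|\det(\xi,N_1,\dots,N_n)|$, is the order of its stabilizer in $S^1_\xi$.

**The blow-ups.** Let $D$ be the least common multiple of the orders of the $S^1_\xi$-stabilizers in the original manifold. Take the divisors $k>1$ of $D$ in decreasing order. At step $k$, blow up every component $Z$ of the fixed set of $\exp(\xi/k)$ in the current manifold, as follows.

For $0<j<k$, let $\nu_j$ be the normal eigenbundle with eigenvalue $e^{2\pi ij/k}$. Use
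$$X=\sum_jq_{k,j}\theta_j-\frac{\xi}{k},\qquad q_{k,j}=\frac{\gcd(j,k)}{k}\,u_{k,j}.$$
Here $u_{k,j}$ is a positive integer in a fixed unit class modulo $D$ satisfying $\gcd(j,k)u_{k,j}\equiv j\pmod k$. Such a class exists because units modulo a divisor of $D$ lift to units modulo $D$.

Then $\exp X=1$. When the $u_{k,j}$ are large,
$$U=\{h_X\le0\}=\Big\{\sum_j q_{k,j}|v_j|^2\le1/k\Big\}$$
is an arbitrarily thin tubular neighbourhood of $Z$. Freeness on $\partial U$ is proved below.

**Choice of the integers.** At an original vertex with normals $e_1,\dots,e_n$ and order $d$, choose integers $j_i$ with $\xi/d-\sum(j_i/d)e_i\in\Gamma$. For $k\mid d$, $k>1$, put
$$X_k=\sum_iq_{k,j_i}e_i-\xi/k.$$
The second index is read modulo $k$, and $q_{k,0}=0$.

Regard the $u_{k,j}$ as indeterminates. Consider each subfamily $\mathcal S$ of $(\zeta,e_1,\dots,e_n,(X_k)_k)$ such that $(\xi,\mathcal S)$ is independent over $\mathbb Q(u)$, and take the Gram determinant of $\mathcal S$ in a basis of $\Gamma$. Let $\Phi$ be the product of these determinants over all original vertices, times a power of $D$ clearing denominators.

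No variable divides $\Phi$. Indeed, for fixed $k$, setting all $u_{k,j}=0$ turns $X_k$ into $-\xi/k$ and changes no other vector, so each $\mathcal S$ stays independent.

Choose the values by Lemma 2, in order of decreasing $k$ and as large as each step requires. Then:

> $(*)$ Suppose $\mathcal S$ involves only values already chosen and $(\xi,\mathcal S)$ is independent over $\mathbb Q$. Then $\mathcal S$ is independent modulo every prime dividing a chosen value.

**Induction.** We claim that at the start of step $k$ there is a finite set of vertices meeting every stratum, each with the data $(\Gamma;\xi,\zeta)$ of an original vertex, such that:

- its normals come from $e_1,\dots,e_n$ by replacing some of them with distinct vectors $X_l$, $l>k$;
- its order is $\delta$ times a product of chosen values, where $\delta=\gcd(d,\ j_i: e_i\text{ replaced})\le k$.

This holds initially. Since the chosen values are coprime to $D$, a vertex lies in a centre $Z$ exactly when $\delta=k$. In that case $\exp(\xi/k)$ rotates the line of each remaining $e_i$ by $j_i/k$ and fixes the other lines. Let $H$ be generated by $G$ and the $\theta_j$. Using an $H$-equivariant normal form at the vertex, we have $X=X_k$ there.

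For an index $i$ with $k\nmid j_i$, replace the normal $e_i$ by $X_k$. This multiplies the determinant with $\xi$ by $q_{k,j_i}$. So the new list has the two stated properties, with $\delta=\gcd(k,j_i)<k$.

The new list is independent modulo every prime $p$. If $p$ divides a chosen value, this is $(*)$. Otherwise it holds because, for the old normals, $|\det(X_k,N_1,\dots,N_n)|$ is a product of chosen values.

Hence $S^1_X$ acts freely where the $i$-th coordinate axis meets $\partial U$. Call such points *axis points*. They collapse to a one-dimensional orbit with the new list of normals. Take these orbits, together with the old vertices outside the centres, as the new vertices.

Now let $y\in\partial U$ be arbitrary. The component through $y$ of the fixed set of $H_y$ in $\partial U$ is the sphere bundle of a nonzero complex subbundle of $\nu$ over a stratum in $Z$. That stratum contains a vertex. There $H_y$ acts diagonally, so it fixes a normal coordinate axis. Thus this component contains an axis point.

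It follows that $H_y\cap S^1_X$ is trivial, so the blow-up is smooth. It also follows that every stratum meeting the new divisor contains a new vertex. A stratum missing the new divisors is an old stratum. This completes the induction.

**Conclusion.** At the end, $\delta=1$ at every vertex. If $p$ divides no chosen value, then $\exp(\xi/p)$ fixes no vertex, and hence no point.

Suppose $p$ divides a chosen value and $\exp(\zeta/p)$ lies in a finite stabilizer $G_y$. The component through $y$ of the fixed set of $G_y$ contains a vertex. Near that vertex it is a coordinate subspace, defined by a set $\mathcal S_0$ of normals, and its generic $G$-stabilizer is $G_y$. So $(\xi,\zeta,\mathcal S_0)$ is independent over $\mathbb Q$, while $\zeta$ lies in the span of $\mathcal S_0$ modulo $p$. This contradicts $(*)$, and (F) follows. ∎

## 4. Crossing critical levels

**Proposition 4.** *If $M$ satisfies (F), then $M$ is equivalent to $M_{\ge c}$ for every good regular value $c\in f(M)$.*

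*Proof.* For $c$ just above the minimum, $M_{\ge c}$ is a blow-up of $M$ along the minimum. If $c<c'$ are good and $[c,c']$ contains no critical value, then $M_{\ge c'}$ is a blow-up of $M_{\ge c}$ along its divisor. Both statements follow from (T3).

It remains to cross an interior critical value $c_0$. We describe the construction near one critical component $Z$. If there are several, perform it in disjoint neighbourhoods, with the same $c_\pm$.

The field $\rho=\zeta-c_0\xi$ vanishes on $Z$. Split $\nu=\bigoplus\nu_m$ by its weights, and let $\nu_\pm\ne0$ be the sums of the positive and negative parts. Put
$$\rho_+=\sum_{m>0}m\theta_m,\qquad \theta_+=\sum_{m>0}\theta_m,\qquad Q_\pm=\sum_{\pm m>0}|m||v_m|^2.$$
Then $f-c_0=Q_+-Q_-$. Let $H$ be generated by $G$ and the $\theta_m$.

Take $\varepsilon$ so small that the box $\{Q_+\le 3\varepsilon,\ Q_-\le3\varepsilon\}$ lies in the normal form, and that $c_0$ is the only critical value within distance $\varepsilon$ of $c_0$. Choose good numbers with
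$$c_0-\varepsilon<c_-<c_0<c_+<c_0+\varepsilon.$$

In each $M_{\ge c_\pm}$, the region $\{Q_+\le\varepsilon\}$ is compact, since $Q_-<2\varepsilon$ on it. Off the divisor, $Q_+$ is critical where $\rho_+$ is parallel to $\xi$. On the divisor, it is critical where $\rho_+\in\operatorname{span}(\xi,\rho)$. Thus its only critical set is its minimum, namely
$$Z_-=\{v_+=0\}\subset M_{\ge c_-},\qquad Z_+=\{v_-=0,\ f=c_+\}\subset M_{\ge c_+}.$$
So the two regions are tubular neighbourhoods of $Z_\pm$.

Consider the following properties of an element $X\in\mathfrak h$, within the box:

- $\{h_X\le0\}$ is a tubular neighbourhood of $Z_\pm$ in $M_{\ge c_\pm}$;
- $v_+\ne0$ on $\{h_X=0\}$;
- on $\{h_X=0,\ c_-\le f\le c_+\}$, also $v_-\ne0$, and the fields $\xi,\rho,X$ are independent.

They hold for $X=\rho_+-\varepsilon\xi$. By compactness they hold on an open cone around it.

Apply Lemma 1 in this cone to two finite collections of subgroups: the $H_y$ with $v_+\ne0$, and the $H_yS^1_{a_{c_\pm}}$ with both $v_+,v_-\ne0$. These have codimension at least 2, because the corresponding $H$-orbits have dimension at least 2 and 3 respectively.

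None of them contains $\exp(\theta_+/p)$. For the first collection this is clear. For the second, suppose $\exp(\theta_+/p)y=sy$ with $s\in S^1_{a_{c_\pm}}$ and $y=(z,v_-,v_+)$. Then $s$ fixes $(z,v_-,0)$, whose $G$-stabilizer is finite. Goodness gives $s=1$, contradicting $v_+\ne0$.

The resulting $X$ defines smooth blow-ups $M^\pm$ of $M_{\ge c_\pm}$ along $Z_\pm$. Since the cuts commute, $M^+$ is the cut of $M^-$ at the level $c_+$. On $\{f\le c_+\}\subset M^-$, the only critical set of $f$ is $\{f=c_-\}$: the component $Z$ has been removed, and the third property excludes new critical points. So $M^+$ is a blow-up of $M^-$. Hence $M_{\ge c_-}$ and $M_{\ge c_+}$ are equivalent. ∎

## 5. Proof of Theorem A

A *cylinder* is a contact $T$-manifold $W$, with $\beta$ and $f$ as above, for which $f:W\to I$ is a proper submersion onto an open interval and (F) holds. Equivariantly, it is the product of a level with $I$.

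For good $c<c'$ in $I$, cutting at both levels gives a closed manifold $W_{[c,c']}$, called a *slab*. All slabs of $W$ are equivalent, because moving an end inward is a blow-up along a divisor.

By Propositions 3 and 4, we may assume (F) and pass to $M_{\ge c}$ with $c$ just below the maximum. Blowing up the maximum shows that $M$ is equivalent to a slab of a cylinder $W$.

**Proposition 5.** *The slabs of $W$ are equivalent to those of a cylinder on which $G$ acts freely.*

*Proof.* Fix a good $a$, and a primitive integral linear form $\kappa$ on $\Lambda_G$ with $\kappa(a)=0$. The character $\kappa$ is injective on every stabilizer, so all stabilizers are cyclic.

Suppose their largest order is $k>1$. Let $Z$ be a component of the set of points with stabilizer of order $k$, and let $C$ be its stabilizer.

Choose $\eta\in\mathfrak g$ such that $\exp\eta$ generates $C$. Then $\kappa(k\eta)$ is coprime to $k$. By adding a lattice vector to $\eta$, make it coprime to $k!$. We may still add any element of $k!\Lambda_G$. So we can arrange that $h_\eta$, an affine function of $f$, is nonconstant and vanishes at a point of $I$.

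Let $\nu_j$, $0<j<k$, be the normal eigenbundles of $\exp\eta$ along $Z$, with eigenvalues $e^{2\pi ij/k}$. Put
$$\Theta=\sum_j\frac jk\theta_j,\qquad X=\Theta-\eta.$$
Then $\exp X=1$. Choose an open subinterval $I'$ on which $h_\eta$ is positive and so small that the tube $\{h_\Theta\le h_\eta\}$ over $I'$ lies in the normal form of $Z$.

Let $y=(z,v)$ lie on the boundary of this tube, and choose $j$ with $v_j\neq0$. Suppose $gy=\exp(tX)y$ with $g\in G$. Looking at the base point gives $g\in\exp(-t\eta)C$. After changing $t$ by an integer, $g=\exp(-t\eta)$. Then $\exp(t\Theta)$ fixes $y$, so $tj/k\in\mathbb Z$. Therefore $g$ lies in the subgroup of order $j<k$ of $S^1_{k\eta}$.

If moreover $g\in S^1_a$, then $(t/k)\kappa(k\eta)\in\mathbb Z$. Coprimality gives $t/k\in\mathbb Z$, so $g=1=\exp(tX)$.

Thus $S^1_X$ acts freely on the boundary, and cutting out the tube gives a cylinder $W'$ over $I'$. The vector $a$ is still good. There is one fewer component with stabilizer of order $k$, and there is none of larger order.

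By Lemma 1, choose $c<c'$ in $I'$ that are good for both $W$ and $W'$. In $W_{[c,c']}$, the function $h_\Theta/h_\eta$ has no critical point in the tube off the image of $Z$. This is because $\Theta$ is vertical and nonzero there, while $G$ acts locally freely on $Z$. By (T1) and (T3), $W'_{[c,c']}$ is a blow-up of $W_{[c,c']}$. Induction finishes the proof. ∎

Now let $G$ act freely on $W$. Choose Farey neighbours $c<c'$ in $I$, so that $a_c,a_{c'}$ is a basis of $\Lambda_G$. On the slab $M'=W_{[c,c']}$, the vector $a_c-a_{c'}$ has positive Hamiltonian and generates a free circle action.

Start again with $M'$, taking this vector as $\xi$. Choose $\zeta$ generically, so that every one-dimensional orbit of the new $G$ is a $T$-orbit. Condition (F) holds because $S^1_\xi$ acts freely. Let $Z$ be the maximum of the new $f$. If $r=2$, then $G=T$ and $Z$ is one of the two divisors of the slab.

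Let $\rho\in\Lambda_G$ be the primitive vector vanishing on $Z$ with positive normal weights $m_j$. For a large integer $l$, the vector $\xi-l\rho$ generates a free action near $Z$, since it does so on $Z$. By Proposition 4 and one further blow-up along a divisor, $M'$ is equivalent to the cut of $\{h_{\xi-l\rho}\ge0\}$. By (T1) and (T2), this cut is
$$\Big\{(z,v,w_0)\in\nu\times\mathbb C:\ |w_0|^2+\sum_jlm_j|v_j|^2=1\Big\}\Big/S^1,$$
with the form $\beta|_Z+\lambda_\nu+\lambda_{\mathbb C}$.

The quotient $B=Z/S^1_\xi$ is a closed symplectic manifold. Let $L\to B$ be the line bundle with unit circle bundle $Z$ and connection $\beta|_Z$. Put $\bar\nu_j=\nu_j/S^1_\xi$ and
$$V=L\oplus\bigoplus_jL^{lm_j}\otimes\bar\nu_j.$$
The map $(z,v,w_0)\mapsto\big(w_0z,(z^{\otimes lm_j}\otimes\bar v_j)_j\big)$ identifies the cut with a fibrewise ellipsoid in $V$. It pulls $\lambda_V$ back to
$$\Big(|w_0|^2+\sum_jlm_j|v_j|^2\Big)\beta|_Z+\lambda_\nu+\lambda_{\mathbb C},$$
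which is the contact form of the cut.

The torus $T$ acts trivially on $B$, and acts unitarily on $V$ preserving the connection. So $R$ acts as $2\pi iA$ with $A$ parallel, and $\langle Aw,w\rangle=\beta(R)>0$. Radial projection identifies the cut, with its form $\alpha=\beta/\beta(R)$, with $E(V,A)$.

If $r=2$, then $V$ has rank 2. In general $T$ acts effectively on each fibre, so $\operatorname{rank}V\ge r$. For $r=n+1$ this forces $B$ to be a point. ∎

## 6. Proof of Theorem B

Now $\dim M=5$, $\dim T=2$ and $\Lambda=\Lambda_T$. Hamiltonians refer to $\alpha$.

Fix $Y\in\mathfrak t$ independent of $R$, and put $x=h_Y$. We identify elements of $\mathfrak t$ with their Hamiltonians, which are affine functions of $x$. Thus $R=1$. Since $R$ is irrational, the slopes of lattice vectors are dense in $\mathbb R$.

The minimum and maximum of $x$ have dimension 1 or 3. The other critical components are circles of index 2, which we call *saddles*.

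### 6.1 Two blow-downs

A *rod* is a closed invariant contact 3-submanifold on which $x$ is nonconstant. By (T3) it is a lens space with two closed Reeb orbits. Each point with nontrivial finite stabilizer lies on one of finitely many rods, namely a component of the fixed set of that stabilizer.

Near a rod, $T$ and the normal rotation generate a 3-torus, with lattice $\Gamma=\Lambda\oplus\mathbb Zy$. Elements of $\Gamma$ are affine functions $v(x)+ky$ on the moment plane. Call $k$ the *height*. A pair is *unimodular* if it extends to a basis of $\Gamma$. For two primitive vectors, this means that their circles meet trivially.

Let $\Delta$ be a convex polygonal region with primitive inward normals in $\Gamma$, adjacent pairs being unimodular. Cutting $\Delta\times T^3$, with its tautological form, along the edges gives a contact manifold $M(\Delta)$. Over the interior of an edge with normal $n$ of height $k\ne0$, the $T$-stabilizer is $T\cap S^1_n$, of order $|k|$.

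A neighbourhood of a rod is isomorphic to $M(\Delta)$, where $\Delta$ is a neighbourhood of the compact edge $\{n_1=0\}$ in a region $\{n_0,n_1,n_2\ge0\}$; see [L2] and [N, §§5.2–5.3]. Indeed, the three normals determine the rod, its contact form and its equivariant normal bundle, so (T2) applies. Enlarging $\Delta$ across this edge gives two blow-downs.

**(D1)** Suppose $n'$ forms unimodular pairs with $n_0$ and $n_2$, and $\{n_0,n_2,n'\ge0\ge n_1\}$ is a compact quadrilateral with opposite sides on $n_1=0$ and $n'=0$. Attaching it blows the rod down to a lens space.

**(D2)** Suppose $(n_0,n_2)$ is unimodular and $\{n_0,n_2\ge0\ge n_1\}$ is a compact triangle. Attaching it blows the rod down to a closed Reeb orbit.

We always put $n_0$ at the end with smaller $x$, and choose $y$ so that $n_1$ has negative height. The two edges at a saddle have heights of the same sign. At a one-dimensional extremum their heights have opposite signs. A three-dimensional extremum gives a vertical edge, of height zero.

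**Lemma 6.** *A rod joining the minimum to the maximum can be blown down by (D1) to a rod with trivial generic stabilizer.*

*Proof.* Here $n_i=k_iy-b_i$ with $k_i\ge0$ and $b_i\in\Lambda$, for $i=0,2$. We seek $n'=v-y$ with $v\in\Lambda$. The quadrilateral condition holds if the slope of $v$ lies in a small open interval $J$ about the slope of the old edge, and $v$ is large on $x(M)$. Unimodularity means that both vectors $k_iv-b_i$ are primitive.

Since $n_i$ is primitive, each condition excludes at most one class in $\Lambda/p\Lambda$ for each prime $p$. Choose $v_0\in\Lambda$ with slope in $J$ and with neither $k_iv_0-b_i$ in $2\Lambda$.

By Dirichlet's approximation theorem there are primitive $d\in\Lambda$ of arbitrarily large norm $N$, with slope $O(1/N)$ and direction tending to that of $R$. For a small fixed $\varepsilon>0$ and large $N$, every vector
$$v=v_0+2td,\qquad t\in\mathbb Z\cap[\varepsilon N,2\varepsilon N],$$
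satisfies the quadrilateral condition.

A prime dividing $k_iv-b_i$ is odd and divides $D_i=\det(k_iv_0-b_i,d)$. For large $N$, this determinant is nonzero and is $O(N)$. Let $s$ be the number of odd primes dividing $D_0D_2$. Each of them excludes at most two residues of $t$. By inclusion–exclusion, at least $\varepsilon N3^{-s}-3^s$ values of $t$ survive. The divisor bound gives $3^s=N^{o(1)}$, so this number is positive for large $N$. ∎

**Lemma 7.** *Suppose the minimum is three-dimensional, or is a circle one of whose edges has height $\pm1$. If there is a saddle, then some rod joins the minimum to a saddle.*

*Proof.* Take an invariant compatible metric that is standard in the normal forms at the minimum and at a lowest saddle. The gradient of $x$ is $\pm J(Y-xR)$, where $J$ is the complex structure on $\ker\alpha$. So the descending manifold of the saddle, which is the $T$-orbit of a gradient line together with the saddle, is contact. It converges to the minimum, and we only need smoothness there.

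For a three-dimensional minimum, its closure is locally the normal bundle restricted to one closed orbit.

In the other case the minimal orbit has connected stabilizer, with weights $(1,k)$. Its neighbourhood is $S^1\times\mathbb C^2$. The closure of the descending manifold is $S^1$ times the closure of a $\mathbb C^*$-orbit for these weights. That closure is $\{z_2=cz_1^k\}$ or $\{z_1=0\}$, a smooth complex curve. ∎

### 6.2 Reduction by blow-downs

**Step 1: obtain a three-dimensional minimum.** If one extremum is three-dimensional, replace $x$ by $-x$ if necessary. Otherwise there is a saddle, because a closed K-contact 5-manifold has at least three closed Reeb orbits [R].

We first find a rod from the minimum to a saddle. If an edge at the minimum has height $\pm1$, use Lemma 7. If not, a rod with nontrivial stabilizer starts at the minimum. Either it ends at a saddle, or it ends at the maximum and we apply Lemma 6 followed by Lemma 7.

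For the rod so obtained, $n_0$ has positive height and $n_1,n_2$ have negative heights. By convexity, the line $n_2=0$ lies above the line $n_0=0$ at $x_{\min}$ and slightly to its left. Hence any vertical line slightly to the left of $x_{\min}$ bounds a quadrilateral as in (D1).

Two cyclic subgroups cannot contain all elements of order $p$ in $T$. So Lemma 1 gives such a line whose primitive normal in $\Lambda$ is unimodular with both $n_0$ and $n_2$. After (D1), the minimum is three-dimensional.

From now on, $a\in\Lambda$ denotes the primitive increasing function vanishing at $x_{\min}$.

**Step 2: make $S^1_a$ meet all finite stabilizers trivially.** For each rod with nontrivial stabilizer, apply (D1) with $n'$ close in direction to $n_1+\varepsilon R$ and unimodular with each of $n_0,n_2,a$. Lemma 1 provides $n'$, since three circles contain at most $3(p-1)<p^3-1$ elements of order $p$. The stabilizers of the other rods do not change.

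**Step 3: remove the saddles.** If there is a saddle, take a rod from Lemma 7. Its edge $n_0=a$ is vertical, so $\{n_0,n_2\ge0\ge n_1\}$ is a compact triangle. The pair $(a,n_2)$ is unimodular by Step 2. Thus (D2) removes the saddle and creates no new finite stabilizer. Repeat.

**Step 4: remove the finite stabilizers.** Every rod now joins the two extrema. Apply Lemma 6 to those with nontrivial stabilizer. Afterwards there are no saddles, and $T$ acts freely off the extrema.

### 6.3 Identifying the result

Let $b\in\Lambda$ be the primitive decreasing function vanishing at $x_{\max}$. A regular level is a principal $T$-bundle $P\to\Sigma_g$. Orient $\Sigma_g$ by the reduction of $d\alpha$, and let $e\in\Lambda$ be the curvature class of $P$. The reduced surface at level $x$ has area $e(x)$.

Given $a,b,e$ with $e>0$ on $I=\{a,b\ge0\}$, define a model $M_g(a,b,e)$ as follows. Choose a connection on $P$ with curvature $e\,\omega$, where $\omega$ is an area form of total area one. Evaluating this $\mathfrak t$-valued connection at $x$ gives a contact form on $P\times I$. Cut at both ends.

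**Lemma 8.** *If the maximum is three-dimensional, the manifold obtained in §6.2 is isomorphic to $M_g(a,b,e)$. Otherwise it is isomorphic to $M(\{a,y,b-y\ge0\})$.*

*Proof.* Undo the cut at each three-dimensional extremum, using polar coordinates in (T2). In the first case we obtain $P\times I$ with an invariant contact form, with $x$ the projection. In particular $e>0$ on $I$. This form and the model form have the same Hamiltonians.

In the second case, both edges at the maximal circle have height $\pm1$. A neighbourhood of that circle is therefore the corner $\{y,b-y\ge0\}$ of the model. Extend this identification downward, using invariant vector fields on which $dx=1$. Again we have two invariant forms with the same Hamiltonians, and now they agree near the maximum.

For any invariant form with these Hamiltonians, and for $w_1,w_2$ tangent to a level,
$$\alpha\wedge(d\alpha)^2(R,Y,\partial_x,w_1,w_2)=-2\,d\alpha(w_1,w_2).$$
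So the form is contact exactly when its reduced two-forms are area forms. Our two forms induce the same orientation of $\Sigma_g$, so all their convex combinations are contact. These descend to the cut.

Equivariant Gray stability gives an equivariant contactomorphism. It preserves the forms, since both take the value 1 on $R$. ∎

In particular, $M_0(a,b,e)\cong M(\{a,b,y,e-y\ge0\})$.

### 6.4 The final models

Consecutive continued fraction convergents give bases $a',b'$ of $\Lambda$ with
$$R=r_1a'+r_2b',\qquad r_1,r_2>0.$$
Both vectors can be arbitrarily long, with directions tending to that of $R$. Label them so that $a'$ is increasing. Take the basis far enough along the sequence that $a'$ and $b'$ exceed $0$, $b$ and $e$ on $I$.

Suppose $g=0$. Denoting a polygon by its list of inward normals, use whichever of the following chains applies:
$$(a,b,y,e-y)\subset(a,b,y,b'-y)\subset(a',b,y,b'-y)\subset(a',y,b'-y),$$
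$$(a,y,b-y)\subset(a,y,b'-y)\subset(a',y,b'-y).$$
All adjacent pairs are unimodular. Each inclusion attaches a quadrilateral or a triangle, so it is a blow-down to a lens space or a closed orbit. The last three normals form a basis of $\Gamma$, and
$$R=r_1a'+r_2y+r_2(b'-y).$$
The result is the ellipsoid in part 1.

Suppose $g>0$, and put $e'=a'+b'$. A fibre of $M_g(a,b,e)\to\Sigma_g$ is a rod with normals $a,-y,b$. Apply (D1) with $n'=e'-e-y$. The reduced areas increase by $e'-e$, so Lemma 8 identifies the result with $M_g(a,b,e')$.

The function $e'$ is positive on $\{a',b'\ge0\}$, an interval containing $I$ in its interior. Hence $M_g(a,b,e')$ is obtained from $M_g(a',b',e')$ by blowing up both extrema. Finally,
$$M_g(a',b',a'+b')=E\big(L\oplus L,\operatorname{diag}(r_1,r_2)\big),$$
where $L$ has a connection form with differential $\omega$. This manifold is diffeomorphic to $\Sigma_g\times S^3$, because $w_2(L\oplus L)=0$.

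### 6.5 Invariants

Blow-ups preserve $(T,R)$, and hence $\Pi$. They also preserve $b_1$. To see this, let $Z\subsetneq M$ be a closed invariant contact submanifold. We claim that
$$H_1(M;\mathbb Q)=H_1(M\setminus Z;\mathbb Q)\big/\langle\text{loops in }T\text{-orbits}\rangle.$$

Orbit loops are rationally trivial in $M$, because the circles fixing the two extrema span $\Lambda\otimes\mathbb Q$. The map $H_1(M\setminus Z)\to H_1(M)$ is onto. It is injective if $Z$ is a circle, and otherwise its kernel is generated by a meridian.

If $Z$ is an extremum, the meridian is an orbit loop. If $Z$ is a rod, it meets a suitable regular level $P$ in one orbit. The meridian then maps to zero in the homology of the once-punctured orientable surface $(P\setminus Z)/T$. So it is a rational combination of orbit loops. This proves the claim.

Applying the claim to the centre of a blow-up and to its divisor shows that $b_1$ is invariant. Therefore $b_1(M)=2g$, and parts 1 and 2 follow.

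Finally, $\Pi$ determines $(T,R)$ up to isomorphism, since $\chi\mapsto d\chi(R)$ identifies the character group with $\Pi$. The final model depends only on $g$ and the basis $a',b'$. One basis serves for any finitely many manifolds with the same $g$ and $\Pi$. This proves part 3. ∎

## 7. Proof of Proposition C

Take the cone in $\mathbb R^4$ over a dodecahedron. Small changes of its twelve normals preserve its combinatorial type.

Replace the normals one at a time by primitive lattice vectors in nearby directions. At each vertex of the facet being treated, require the new circle to meet trivially the subtorus spanned by the normals already chosen at that vertex. These subtori have dimension at most 2. Together they contain at most
$$5(p-1)+5(p-1)^2<p^4-1$$
elements of order $p$, so Lemma 1 applies.

At the end, the three normals at each vertex extend to a lattice basis. Let $R$ be a generic positive combination of the normals. The toric construction [L2] gives a closed K-contact 7-manifold of rank 4 whose moment polytope is a dodecahedron.

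An ellipsoid bundle of dimension 7 and rank 4 is an ellipsoid, and its polytope is a tetrahedron. In this toric setting, the centre of a blow-up is the preimage of a face, and the blow-up truncates that face. Truncating a facet preserves the combinatorial type. Truncating a vertex or an edge creates a triangular or quadrilateral facet.

So every iterated blow-up of an ellipsoid has a triangular or quadrilateral facet. The dodecahedron has neither. ∎

## References

- [GMS] L. Godinho, G. T. Mwakyoma-Oliveira, D. Sepe, *Classification of Hamiltonian $S^1$-actions on compact symplectic orbifolds with isolated cyclic singular points in dimension four*, arXiv:2401.15466.
- [GS] V. Guillemin, S. Sternberg, *Birational equivalence in the symplectic category*, Invent. Math. 97 (1989).
- [K] Y. Karshon, *Periodic Hamiltonian flows on four dimensional manifolds*, Mem. Amer. Math. Soc. 141 (1999).
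- [L1] E. Lerman, *Contact cuts*, Israel J. Math. 124 (2001); arXiv:math/0002041.
- [L2] E. Lerman, *Contact toric manifolds*, J. Symplectic Geom. 1 (2003); arXiv:math/0107201.
- [L3] E. Lerman, *Contact fiber bundles*, J. Geom. Phys. 49 (2004); arXiv:math/0301137.
- [N] H. Nozawa, *Five dimensional K-contact manifolds of rank 2*, arXiv:0907.0208.
- [NP] K. Niederkrüger, F. Pasquotto, *Resolution of symplectic cyclic orbifold singularities*, J. Symplectic Geom. 7 (2009); arXiv:0707.4141.
- [R] P. Rukimbira, *Topology and closed characteristics of K-contact manifolds*, Bull. Belg. Math. Soc. Simon Stevin 2 (1995).
- [Y] T. Yamazaki, *A construction of K-contact manifolds by a fiber join*, Tohoku Math. J. 51 (1999).
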